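\documentstyle[12pt]{article}
\begin{document}

\newcommand \be {\begin{equation}}
\newcommand \ee {\end{equation}}
\newcommand \one {{\bf 1}}

\title{Exact worst-case significance of a quantitative prediction of trend reversals, with application to the Nikkei in 1999.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Johansen and Sornette credited their prediction of the 1999 recovery of the Nikkei with a Bayes factor of $19$, by postulating that it had a $5\%$ chance of coming true by luck. Here we compute the chance of a lucky success. The prediction may be any continuous corridor for the log-price, with any number of trend reversals. The null hypothesis contains all continuous markets with arbitrary stochastic volatility and a drift per unit variance in a given range. We find exactly the largest probability that such a market stays in the corridor while realizing at most a given variance. We also solve the problem with exponential weights of either sign on the variance, and for martingale prices with bounded jumps. This gives the largest Bayes factor that is guaranteed against the whole null hypothesis. For a monotone idealization of the Nikkei prediction it is $2.4$, $19.6$ and $69$ for log-price error bars of $0.20$, $0.07$ and $0.05$.
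\vspace{1cm}

\noindent keywords: Stock market; prediction; trend reversal; Bayes factor; martingale inequalities; truncated variation; Nikkei.
\end{abstract}
\newpage

By extrapolating a log-periodic fit of nine years of data, Johansen and Sornette \cite{JS99} announced that the Nikkei would climb from its low of $13232.74$ to about $20500$ within a year. A rise of nearly this size followed. In their evaluation \cite{JS00}, they gave the reversal a probability of $95\%$ if the model is right and of $5\%$ if it is wrong, whence a Bayes factor of $19$. The second number summarizes the mood of economists and is not derived from any property of prices. They also noted that their calculation leaves open the significance of the quantitative agreement with the curve. We give here an exact measure of that significance for any curve announced in advance.

Feigenbaum \cite{Feig} objected to tests of log-periodicity against random walks or GARCH processes that each excludes a single data generating process. The Bayesian study of Chang and Feigenbaum \cite{CF} also uses a parametric null hypothesis. Model-free results are known for other events. Vovk \cite{Vovk} showed that, when arbitrary jumps are allowed, the upper probability of one exact price path is $e^{-U}$, where $U$ is the total rise of its logarithm. Dubins \cite{Dubins} bounded the upcrossings of a fixed interval, and Cox and Ob\l\'oj \cite{CO} treated two constant barriers given option prices. Koolen, P\'erez-Ortiz and Lardy \cite{KPL} found the largest probability that a supermartingale bounded below by a decreasing curve reaches an increasing one. The rates in equation (\ref{rates}) below come from the drawdown formulas of Taylor and Lehoczky \cite{TL}, which concern a given diffusion. We know of no earlier solution of the extremal problem for a general corridor, with or without a condition on the variance.

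Specifically, let $X_t$, $0\le t\le T$, be the log-price. Fix $\kappa_-\le\kappa_+$. The null hypothesis ${\cal N}$ consists of all processes, on any filtered probability space, of the form
\be\label{null}
X_t=x_0+M_t+\int_0^t\kappa_s\,dQ_s~,\qquad \kappa_-\le\kappa_s\le\kappa_+~,
\ee
where $M$ is a continuous local martingale with $M_0=0$ and quadratic variation $Q_t$, and $\kappa$ is predictable. We call $Q=Q_T$ the realized variance. Nothing is assumed about the volatility. The price $e^X$ is a local martingale when $\kappa\equiv-1/2$, and larger values allow a risk premium. A prediction is a pair of continuous functions $l<u$ with $l(0)<x_0<u(0)$, and its success is the event
$$
D=\{\,l(t)<X_t<u(t)\ \mbox{for all}\ t\le T\,\}~.
$$

The answer is built one price level at a time. For $y\ne x_0$, put
$$
E_0(y)=\{t:u(t)\le y\}~,\qquad E_1(y)=\{t:l(t)\ge y\}~,
$$
and add the time $0$ to $E_0(y)$ if $x_0<y$ and to $E_1(y)$ if $x_0>y$. These compact sets are disjoint. A successful path is below $y$ on the first and above $y$ on the second. A {\em passage} at level $y$ is an interval $I=[\alpha,\beta]$ with one end in each set and an interior avoiding both. It is {\em upward} if $\alpha\in E_0(y)$. In that case $l(\beta)=y$, and $u(\alpha)=y$ unless $\alpha=0$. The {\em depth} of an upward passage is $d_I=y-\min_I l$, and that of a downward passage is $d_I=\max_I u-y$. By uniform continuity the number of passages per level is bounded. Their levels are bounded too, and their depths lie in a compact subset of $(0,\infty)$. For $\lambda\ge0$ let
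\be\label{rates}
a_\pm(d)=\gamma_\pm\coth(\gamma_\pm d)\mp\kappa_\pm~,\qquad \gamma_\pm=\sqrt{\kappa_\pm^2+2\lambda}~,
\ee
with $a_\pm(d)=1/d$ if $\gamma_\pm=0$. These functions are positive and strictly decreasing in $d$. Define
\be\label{Lam}
\Lambda(\lambda)=\int\Big[\sum_{I\ {\rm up\ at}\ y}a_+(d_I)+\sum_{I\ {\rm down\ at}\ y}a_-(d_I)\Big]\,dy~.
\ee
Our main result is the following. {\em There is a random variable $\tau\in[0,\infty]$ with $E[e^{-\lambda\tau};\tau<\infty]=e^{-\Lambda(\lambda)}$ for all $\lambda\ge0$, and for every $q>0$,}
\be\label{main}
\sup_{\cal N}P(D,\ Q\le q)=P(\tau\le q)~,\qquad\quad \sup_{\cal N}P(D)=e^{-\Lambda(0)}~.
\ee

Equation (\ref{main}) rewards a prediction for anticipating moves that are large compared with the volatility. A prediction is also remarkable when a very volatile market fails to leave it, and this is measured by $e^{-\lambda Q}$ with $\lambda<0$. To cover both signs, consider the Riccati equation
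\be\label{ric}
p'=2\lambda-p^2-2K(p)~,\qquad K(p)=\max(\kappa_-p,\kappa_+p)~.
\ee
Let $a_+(y)$ be its solution that tends to $+\infty$ as $y\downarrow0$, and $-a_-(-y)$ the one that tends to $-\infty$ as $y\uparrow0$. For $\lambda\ge0$ this is (\ref{rates}). In general $a_+(d)$ and $a_-(d)$ are decreasing, behave as $1/d$ near $0$, and are finite on the same interval $0<d<\ell_\lambda\le\infty$. For instance, if $\kappa_\pm=\kappa$ and $\kappa^2+2\lambda=-\theta^2<0$, then $a_\pm(d)=\theta\cot(\theta d)\mp\kappa$ and $\ell_\lambda=\pi/\theta$. Distinct solutions never cross, so that
\be\label{pos}
a_+(d)+a_-(d')>0\qquad\mbox{if}\quad d+d'<\ell_\lambda~.
\ee
We assume $\max(u-l)<\ell_\lambda$, which is automatic for $\lambda\ge0$.

For $\lambda<0$, the solutions lying strictly between $-a_-(u(T)-y)$ and $a_+(y-l(T))$ are finite on $[l(T),u(T)]$. Their integrals over this interval vary continuously and monotonically from $-\infty$ to $+\infty$. Let $\eta$ be the one with zero integral, extended by $0$ outside the interval. For $\lambda\ge0$ put $\eta=0$. The function $g(x)=\exp\int_{-\infty}^x\eta$ equals $1$ at $l(T)$ and $u(T)$. It satisfies $g\ge1$, because for $\lambda<0$ a zero of $\eta$ has $\eta'=2\lambda<0$ and cannot be a minimum of $g$.

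A {\em route} at level $y$ is a function $b:[0,T]\to\{0,1\}$ equal to $0$ on $E_0(y)$ and to $1$ on $E_1(y)$, with finitely many flips, all in $(0,T)$ and outside these sets. A flip at time $s$ costs $a_+(y-l(s))$ if it goes from $0$ to $1$, and $a_-(u(s)-y)$ otherwise. The cost of the route is the sum over its flips minus $b(T)\eta(y)$. Let $c(y)$ be the infimum of the costs. The second result is that, {\em for every real $\lambda$ with $\max(u-l)<\ell_\lambda$,}
\be\label{expo}
Z(\lambda)\equiv\sup_{\cal N}E\big[e^{-\lambda Q}\,\one_D\big]=\exp\Big(-\int c(y)\,dy\Big)~.
\ee
This number is finite. Indeed, all costs are bounded below, and by (\ref{pos}) two successive flips can have a negative total cost only if they are separated by a fixed positive time. For $\lambda\ge0$ all flips have positive cost. Each passage requires one flip and no others are needed, so $c(y)$ is the bracket in (\ref{Lam}) and $Z(\lambda)=e^{-\Lambda(\lambda)}$.

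The third result allows jumps. Let ${\cal N}_\Delta$ be the class of positive c\`adl\`ag local martingales $e^X$ with $X_0=x_0$ and $|X_t-X_{t-}|\le\Delta$, where $\Delta>0$. Let $D$ now mean that $X$ stays in the corridor at a positive distance from its edges, which is no change for continuous paths. {\em Then}
\be\label{jump}
\sup_{{\cal N}_\Delta}P(D)=\exp\Big(-\int\Big[\sum_{I\ \rm up}\frac1{1-e^{-d_I-\Delta}}+\sum_{I\ \rm down}\frac1{e^{d_I+\Delta}-1}\Big]dy\Big)~.
\ee
This is the second formula in (\ref{main}) for $\kappa_\pm=-1/2$, with every depth increased by $\Delta$.

We first prove (\ref{expo}), by approximating the corridor from inside. Cut $[0,T]$ into $n=2^m$ equal closed periods. On period $k$ let $l_k=\max l+1/n$, $u_k=\min u-1/n$ and $J_k=(l_k,u_k)$. Take $n$ so large that $x_0\in J_1$ and successive intervals intersect. The events $D_n$ that $X$ stays in $J_k$ throughout period $k$, for all $k$, increase to $D$. In what follows, levels equal to some $l_k$ or $u_k$ are ignored.

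Put $A_k(y)=a_+(y-l_k)$ and $B_k(y)=a_-(u_k-y)$. Starting from $C_{n+1}(y,b)=-b\,\eta(y)$, define for $y\in J_k$
\begin{eqnarray}
C_k(y,0)&=&\min\{C_{k+1}(y,0),\ A_k(y)+C_{k+1}(y,1)\}~,\nonumber\\
C_k(y,1)&=&\min\{C_{k+1}(y,1),\ B_k(y)+C_{k+1}(y,0)\}~.\label{rec}
\end{eqnarray}
For $y<l_k$ put $C_k(y,0)=\infty$ and $C_k(y,1)=C_{k+1}(y,1)$, and symmetrically for $y>u_k$. Thus $C_k(y,b)$ is the least remaining cost of a route in the stepped corridor that enters period $k$ in state $b$ and flips at most once per period. For $x\in J_k$, the function $y\mapsto C_k(y,\one_{x>y})$ vanishes for large $|y|$ and is bounded. Its upper bound comes from the routes $\one_{x_j>y}$, with fixed points $x_j\in J_j\cap J_{j+1}$.

Let $c_n(y)=C_1(y,\one_{x_0>y})$. A stepped route remains allowed, at no greater cost, when $n$ is doubled or the true corridor is used. Hence $c_n$ decreases and $c_n\ge c$. Conversely, a route of the true corridor has $l<y$ on each closed time interval spent in state $0$, and $u>y$ on each one spent in state $1$. By compactness it yields a stepped route for all large $n$, and the costs converge. Therefore $c_n\downarrow c$, and
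\be\label{conv}
\int c_n\ \downarrow\ \int c~.
\ee

The key point is that the separate levels fit together. Put $p_k=C_k(\cdot,0)-C_k(\cdot,1)$. Then $p_{n+1}=\eta$, and for $k\le n$ we have $p_k=+\infty$ below $J_k$ and $p_k=-\infty$ above it. By (\ref{pos}) and (\ref{rec}),
\be\label{clamp}
p_k=\max\{-B_k,\ \min\{p_{k+1},A_k\}\}\qquad\mbox{on}\ J_k~.
\ee
Call a cell an interval between consecutive points of the set of all $l_j$ and $u_j$. We claim that on each cell of $J_k$ the function $p_k$ is either a solution of (\ref{ric}) or, when $\lambda\ge0$, zero, and that all its jumps are downward. This follows by backward induction. The functions $A_k$ and $-B_k$ solve (\ref{ric}), solutions do not cross, and $-B_k<0<A_k$ when $\lambda\ge0$. Moreover the operation (\ref{clamp}) is continuous and nondecreasing in $p_{k+1}$, so it creates no upward jump.

For the upper bound in (\ref{expo}), define on $J_k$
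$$
v_k(x)=\exp\Big(-\int C_k(y,\one_{x>y})\,dy\Big)~,
$$
and put $v_{n+1}=g$. Then $v_k'/v_k=p_k$. By the claim, $v_k$ has only concave kinks, and between them
$$
\textstyle\frac12v_k''+\kappa v_k'-\lambda v_k\le0\qquad\mbox{for all}\ \kappa\in[\kappa_-,\kappa_+]~.
$$
By the It\^o--Tanaka formula \cite{RY}, $e^{-\lambda Q_t}v_k(X_t)$ is a nonnegative local supermartingale during period $k$, until $X$ leaves $J_k$. Also $v_k\ge v_{k+1}$ on $J_k\cap J_{k+1}$, since not flipping is allowed, and likewise $v_n\ge g\ge1$. Fatou's lemma and successive conditioning give
$$
E[e^{-\lambda Q}\one_{D_n}]\le v_1(x_0)=\exp\Big(-\int c_n\Big)~.
$$
Letting $n\to\infty$ gives the upper bound.

For the lower bound we construct a market. By the claim, once $p_{k+1}\le A_k$ at some level of $J_k$, this remains true at all higher levels. The same holds for $p_{k+1}<-B_k$. Hence there are $r_k\le s_k$ such that, within $J_k$,
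$$
\{p_{k+1}>A_k\}=(l_k,r_k)~,\qquad\{p_{k+1}<-B_k\}=(s_k,u_k)~.
$$
The interval $[r_k,s_k]$ lies in the closure of $J_k$ and, for $k<n$, in that of $J_{k+1}$, because $p_{k+1}$ is infinite outside $J_{k+1}$. Let $y_0=x_0$, and let $y_k$ be the point of $[r_k,s_k]$ nearest to $y_{k-1}$. An upward flip is optimal in (\ref{rec}) below $r_k$, a downward flip is optimal above $s_k$, and otherwise it is optimal not to flip. So the states $\one_{y_k>y}$ form an optimal route at all levels $y$ simultaneously, up to finitely many exceptions. Integrating over $y$,
\be\label{sum}
\int c_n=\sum_{y_k>y_{k-1}}\int_{y_{k-1}}^{y_k}A_k+\sum_{y_k<y_{k-1}}\int_{y_k}^{y_{k-1}}B_k-\log g(y_n)~.
\ee
Each term is finite. In particular an upward move starts strictly above $l_k$, and a downward move strictly below $u_k$.

If $y_k>y_{k-1}$, run a diffusion of unit variance from $y_{k-1}$ until it hits $y_k$ (success) or $l_k$ (failure). Give it the drift $\kappa_+$ where $A_k\ge0$ and $\kappa_-$ elsewhere. Let $\zeta$ be the exit time. The function $\phi=\exp\int A_k$ vanishes at $l_k$, and by (\ref{ric}) the product of $e^{-\lambda s}$ with $\phi$ at the position at time $s$ is a local martingale. It is dominated by a multiple of $1+e^{-\lambda\zeta}$. This variable is integrable, as one sees from the supermartingale built from any solution of (\ref{ric}) that is finite on $[l_k,u_k]$. Consequently
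\be\label{exit}
E[e^{-\lambda\zeta};\ \mbox{success}]=\exp\Big(-\int_{y_{k-1}}^{y_k}A_k\Big)~.
\ee
Downward moves are symmetric. Fit each run into the first half of its period by a deterministic time change that maps this half onto $[0,\infty)$. Keep $X$ constant between runs and after a failure. This defines a member of ${\cal N}$. If all runs succeed, the path stays in the closures of the $J_k$, so $D$ occurs, and $Q$ is the sum of the exit times.

For $\lambda\ge0$, equations (\ref{sum}) and (\ref{exit}) give $E[e^{-\lambda Q}\one_D]\ge\exp(-\int c_n)$. For $\lambda<0$, use the last half period for one more run, from $y_n$ to the boundary of $J_n$, with the drift that attains $K(\eta)$. The same martingale argument, applied to $g$, shows that this run contributes a factor of at least $g(y_n)/\max\{g(l_n),g(u_n)\}$. The denominator tends to $1$. With (\ref{conv}), this proves (\ref{expo}).

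We turn to (\ref{main}), whose second formula is the case $\lambda=0$ of (\ref{expo}). For $\lambda>0$, every finite piece of $p_k$ is $0$, some $A_j$ or some $-B_j$. Since $a_\pm$ are positive and strictly decreasing, the comparisons in (\ref{clamp}) depend only on the order of the $l_j$ and of the $u_j$. {\em The market just constructed is therefore the same for all $\lambda>0$.} Let $\tau_n$ be its realized variance if all runs succeed, and $\infty$ otherwise. Its Laplace transform $\exp(-\int c_n)$ tends to $e^{-\Lambda(\lambda)}$. By the continuity theorem for possibly defective laws \cite{Feller}, $\tau$ exists and $P(\tau_n\le q)\to P(\tau\le q)$ at every continuity point $q$.

All $q>0$ are continuity points. By (\ref{exit}), $a_\pm(d)$ is a limit as $\delta\to0$ of functions $\delta^{-1}(1-E[e^{-\lambda\zeta};\mbox{success}])$ for runs of length $\delta$. These are Bernstein functions of $\lambda$, a class closed under limits and mixtures. So $\Lambda$ is one too, and $\tau$ is infinitely divisible when conditioned to be finite. Either $\Lambda\equiv0$ and $\tau=0$, or $\Lambda$ grows like $\sqrt\lambda$. In the second case the L\'evy measure is infinite, which implies that the law has no atom \cite[Theorem 27.4]{Sato}. The supremum in (\ref{main}) is thus at least $P(\tau\le q)$.

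The reverse inequality does not follow from an inequality between Laplace transforms. It rests on the fact that passages must be completed in a deterministic order. Say that two passages overlap if their interiors meet. An upward passage at level $y$ cannot overlap a downward one at level $y'$. Indeed, the corridor at the later of the two starting times would give $y'<y$ (if both are $0$, then $y'<x_0<y$), while the corridor at the earlier of the two final times would give $y<y'$. Next, if upward passages $[\alpha,\beta]$ and $[\alpha',\beta']$ at levels $y<y'$ overlap, then
\be\label{order}
\alpha\le\alpha'\qquad\mbox{and}\qquad\beta<\beta'~,
\ee
for otherwise $y=u(\alpha)>y'$ or $y'=l(\beta')\le y$. On $D$, the path starts the first passage below $y$, so it reaches $y$ in that passage before it reaches $y'$ in the second. The downward case is symmetric. On $D$, the first visits of the passages to their levels therefore occur in the order of their final times.

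Take a lattice of levels of spacing $\delta$ avoiding $x_0$. List its passages $I_1,\dots,I_N$ by increasing final time. Call a {\em link} two overlapping passages at adjacent levels. The members of a link are consecutive in the list. To see this, let them be upward, at levels $y$ and $y+\delta$, and suppose that a third passage, at level $y''$, has $\beta<\beta''<\beta'$. It overlaps the second one, so it is upward with $y''=l(\beta'')<y+\delta$. By (\ref{order}), $\alpha''\le\alpha'<\beta<\beta''$, so that $y=l(\beta)<y''$. No lattice level lies strictly between $y$ and $y+\delta$, a contradiction.

Put $\sigma_0=0$. Let $\sigma_i$ be the first time, no earlier than $\sigma_{i-1}$ and the start of $I_i$, at which $X$ equals the level of $I_i$, or $T$ if there is none. For an upward link $(I_i,I_{i+1})$, let $L$ be the minimum of $l$ on $I_i\cup I_{i+1}$. Put $\Theta_i=Q_{\sigma_{i+1}}-Q_{\sigma_i}$ if $X$ goes from $y$ to $y+\delta$ between these two times while staying above $L$, and $\Theta_i=\infty$ otherwise. Downward links are treated symmetrically. On $D$ we have $Q\ge\sum\Theta_i$, where the sum is over links.

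By the Dambis--Dubins--Schwarz theorem \cite{RY}, the increments of $M$ after $\sigma_i$ are those of a Brownian motion $W$, independent of the past and read at the time $s=Q_t-Q_{\sigma_i}$. If $X_{\sigma_i}=y$, equation (\ref{null}) gives $X_t\le y+W_s+\kappa_+s$. Let $\zeta_i$ be the time at which the right side reaches $y+\delta$, with $\zeta_i=\infty$ if it hits $L$ first. Then $\Theta_i\ge\zeta_i$, so that $\Theta_i$ is stochastically larger than $\zeta_i$ conditionally on the past at $\sigma_i$. Conditioning successively from the last link to the first, we get
\be\label{dom}
P(D,\ Q\le q)\le P(\tau^\delta\le q)~,
\ee
where $\tau^\delta$ is a sum of independent copies of the $\zeta_i$. As in (\ref{exit}), its Laplace transform is $\exp(-\int c^\delta)$. Here $c^\delta(z)$ is the sum, over the links whose levels enclose $z$, of $a_+(z-L)$ or its downward analogue. Integrating (\ref{dom}) against $\lambda e^{-\lambda q}dq$ and using (\ref{expo}) shows that $\int c^\delta\le\Lambda(\lambda)$.

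Now let $\delta\to0$ along a sequence. Discard the countably many levels that are $x_0$, lattice points, or values of $l$ or $u$ at $0$, at $T$ or at a local extremum. Let $[\alpha,\beta]$ be an upward passage at any other level $z$. Then $l>z$ at times arbitrarily soon after $\beta$ and, unless $\alpha=0$, $u<z$ at times arbitrarily shortly before $\alpha$. Every level close to $z$ therefore has an upward passage with ends close to $\alpha$ and $\beta$. For small $\delta$, each passage at level $z$ thus produces its own link enclosing $z$, and $z-L$ tends to its depth. The same holds downward. Hence $\liminf c^\delta(z)\ge c(z)$, and Fatou's lemma gives $\int c^\delta\to\Lambda(\lambda)$. So $P(\tau^\delta\le q)\to P(\tau\le q)$, and (\ref{dom}) completes the proof of (\ref{main}).

To prove (\ref{jump}), take $\lambda=0$ and $\kappa_\pm=-1/2$, so that $a_+(d)=1/(1-e^{-d})$ and $a_-(d)=1/(e^d-1)$. Repeat the recursion (\ref{rec}) with $A_k(y)=a_+(y-l_k+\Delta)$ and $B_k(y)=a_-(u_k-y+\Delta)$. These still give solutions of (\ref{ric}). Equations (\ref{clamp}) and (\ref{sum}) are unchanged, and $\int c_n$ converges to the integral in (\ref{jump}). The function $v_k$ is now concave in the price $e^x$. Extend it beyond $J_k$ by its tangent lines in this variable. Since $-B_k\le p_k\le A_k$, the extension is nonnegative on $[l_k-\Delta,u_k+\Delta]$. This interval contains $X$ up to and including its exit from $J_k$. Jensen's inequality for the bounded stopped price then replaces the It\^o--Tanaka formula and gives the upper bound.

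For the lower bound, modify an upward run as follows. Whenever it is at $l_k$, let the price make a jump of mean zero, either to the log-level $l_k-\Delta$ (failure) or to $\min(y_k,l_k+\Delta)$, and continue. The run ends almost surely at $l_k-\Delta$ or at $y_k$. By the martingale property it succeeds with probability
$$
\frac{e^{y_{k-1}}-e^{l_k-\Delta}}{e^{y_k}-e^{l_k-\Delta}}=\exp\Big(-\int_{y_{k-1}}^{y_k}A_k\Big)~.
$$
Downward runs are symmetric, and (\ref{sum}) proves (\ref{jump}).

The formulas are simplest for a curve $f$ with constant error bars, $l=f-w$ and $u=f+w$. Every passage that does not start at time $0$ has depth $2w$ and corresponds to a crossing of the band $[y-w,y+w]$ by $f$. Let $U$ and $V$ be the numbers of upward and downward crossings, integrated over $y$. These are \L ochowski's upward and downward truncated variations of $f$ with parameter $2w$ \cite{Loch}. Then
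\be\label{const}
\Lambda(\lambda)=U\,a_+(2w)+V\,a_-(2w)+\Lambda_0(\lambda)~,
\ee
where $\Lambda_0\ge0$ collects the passages that start at $0$. If all swings of $f$ exceed $2w$, a swing of size $s$ adds $s-2w$ to $U$ or to $V$. For a driftless log-price, each further predicted reversal followed by such a swing thus multiplies the worst-case chance of success by exactly $e^{-(s-2w)/2w}$. As $\Delta\to\infty$ in (\ref{jump}), only the upward passages count, each with unit rate. We then recover the form of Vovk's formula, with the total rise replaced by the rise that the corridor forces.

We can now return to Bayes' theorem. Let $H_1$ be the forecaster's model and $H_2$ any member of ${\cal N}$, or any mixture of members. Let $P^*$ be the supremum in (\ref{main}) for the announced event, with or without the condition on $Q$. Keeping the value $0.95$ of \cite{JS00} for the probability of this event under $H_1$, a success gives
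\be\label{bayes}
\frac{P(H_1|\,\mbox{success})}{P(H_2|\,\mbox{success})}\ \ge\ \frac{0.95}{P^*}\times\frac{P(H_1)}{P(H_2)}~.
\ee
Because (\ref{main}) is an equality, no larger factor is valid for all $H_2$.

For the Nikkei, we idealize the prediction as a nondecreasing curve from $f(0)=x_0$ with a total rise $G=0.44\approx\log(20500/13232.74)$. There is no downward passage, so $\kappa_-$ plays no role. We take $\kappa_+=-1/2$, which represents a skeptic who expects no gain from holding the index. For $G\ge2w$ we have $U=G-2w$ and $\Lambda_0=\int_w^{2w}a_+$. Without any condition on the variance,
\be\label{nik}
P^*=\frac1{1+e^w}\,\exp\Big(-\frac{G-2w}{1-e^{-2w}}\Big)~,
\ee
which gives the following values.
\begin{center}
\begin{tabular}{l|cccc}
error bar $w$ on the log-price & $0.20$ & $0.10$ & $0.07$ & $0.05$\\ \hline
largest chance of a lucky success & $0.399$ & $0.126$ & $0.0486$ & $0.0137$\\
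guaranteed Bayes factor & $2.4$ & $7.5$ & $19.6$ & $69$
\end{tabular}
\end{center}
The quantity fitted in \cite{JS00} is the logarithm of the index, which is close to $10$. We therefore read the relative error of $2\%$ quoted there as $w\approx0.2$. With these error bars, a skeptic who is free to choose the volatility need only concede a factor $2.4$. Error bars of $0.07$ would guarantee the factor $19$ against all such skeptics.

A bound on the variance strengthens the evidence. For $w=0.2$ the passages fill the levels up to $x_0+0.24$, and their floors $y-d_I$ are at most $x_0-0.16$. By the construction of $\tau^\delta$, $P(\tau\le q)$ lies between two probabilities that a Brownian motion with drift $-1/2$ gains $0.24$ by time $q$: one with an absorbing floor at $-0.16$, and one with no floor. The reflection principle and Girsanov's formula give
$$
e^{-0.12}\,[\Psi(0.24)-\Psi(0.56)]\le P(\tau\le q)\le e^{-0.12}\,\Psi(0.24)~,
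$$
$$
\Psi(z)=e^{-z/2}\,\Phi\Big(\frac{-z+q/2}{\sqrt q}\Big)+e^{z/2}\,\Phi\Big(\frac{-z-q/2}{\sqrt q}\Big)~,
$$
where $\Phi$ is the normal distribution function. For the illustrative value $q=0.04$, a yearly volatility of $20\%$, the two bounds are $0.199$ and $0.204$. The guaranteed factor is then about $4.7$.

These numbers are evaluations of closed formulas, and no market data have been reanalyzed. Starting from the low of 5 January favors the prediction, which was released on 25 January. The corridor must be fixed in advance and checked at all times, so the nine fitted years contribute nothing. A forecaster who does not wish to commit to a single corridor may announce probability weights over corridors and values of $\lambda$. By (\ref{expo}), the weighted average of $e^{-\lambda Q}\one_D/Z(\lambda)$ has mean at most $1$ throughout ${\cal N}$. It is an e-value in the sense of \cite{RGVS}, and exceeds $1/\epsilon$ with probability at most $\epsilon$. Note also that the extremal markets concentrate their volatility in bursts at the most convenient dates. A skeptic who accepts bounds on the instantaneous volatility may have to concede more than (\ref{bayes}).

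One problem is left open, namely the exact counterpart of (\ref{main}) for the event that $D$ occurs with $Q\ge q$. Equation (\ref{expo}) bounds its probability by $e^{\lambda q}Z(\lambda)$ for every admissible $\lambda<0$, but we do not claim that this bound is attained. For negative $\lambda$ the optimal routes can depend on $\lambda$, so the construction above no longer yields a single market that is extremal for all variances.

\end{document}
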